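\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\oQp}{\overline{\mathbb{Q}}_p}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ok}{\overline{k}}
\newcommand{\sss}{\mathrm{ss}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{thm}[pr]{Theorem}
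\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[pr]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Every $p$-adic local system is de Rham up to a twist]{Every $p$-adic local system is de Rham up to a twist when the residue field is algebraically closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety over a $p$-adic field $K$ with perfect residue field $k$. Petrov showed that geometrically irreducible local systems on $X$ are de Rham up to a character. We remove the irreducibility hypothesis when $k$ is algebraically closed: every $\oQp$-local system on $X_{\oK}$ with Galois invariant isomorphism class descends to a de Rham local system on $X$. For arbitrary $k$, the same statement up to a finite extension of $K$ turns out to be equivalent to a splitting property of the crystalline Frobenius on fundamental groups. It is false when $k$ is the perfect closure of $\overline{\bF}_p(t)$, and for finite $k$ it would imply a case of the Frobenius semi-simplicity conjecture. We also answer Petrov's question on extensions of de Rham local systems for every $K$. For $K=\Qp$ the answer is negative.
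\end{abstract}

\maketitle

\section{Introduction}

Fix a complete discretely valued field $K$ of mixed characteristic $(0,p)$ whose residue field $k$ is perfect. Varieties will be smooth and geometrically connected, and local systems have coefficients in $\oQp$ unless stated otherwise. Petrov \cite[Theorem 1]{Pet} proved that if a local system $\bL$ on a variety $X$ over $K$ has only scalar endomorphisms over $\oK$, then its twist by a suitable character of $G_K$ is de Rham. For arbitrary $\bL$ he proved, following Beilinson, that $\bL|_{X_{\oK}}$ embeds into the restriction of a de Rham local system \cite[Theorem 8.1]{Pet}. He left open whether the embedding can be chosen to be an isomorphism.

Call a local system $\bV$ on $X_{\oK}$ \emph{invariant} if $\sigma^*\bV\simeq\bV$ for all $\sigma\in G_K$. A \emph{model} of $\bV$ over a finite extension $K'$ of $K$ is a local system $\bM$ on $X_{K'}$ with an isomorphism $\bM|_{X_{\oK}}\simeq\bV$. Our main result puts no condition on the monodromy.

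\begin{Th}[Theorem \ref{existence}]\label{A}
Suppose that $k$ is algebraically closed. Then every invariant local system on $X_{\oK}$ has a de Rham model over $K$. In particular, every local system $\bL$ on $X$ becomes de Rham after a twist by a continuous cocycle $c:G_K\to\Aut_{X_{\oK}}(\bL)$.
\end{Th}

If $\bL$ has only scalar geometric endomorphisms, $c$ is a character as in Petrov's theorem. Theorem \ref{A} also holds when $k$ is algebraic over $\bF_p$ and contains its $\bZ_p$-extension. So if $K$ is finite over $\Qp$, a de Rham model always exists over the completed unramified $\bZ_p$-extension of $K$.

For other residue fields the relevant notion is the following. A de Rham representation of $G_K$ is \emph{$\varphi$-split} if its isocrystal, taken without the monodromy operator and the filtration, is isomorphic to that of its semi-simplification (Definition \ref{def split}). This holds if either the representation or its isocrystal is semi-simple. For $x\in X(K)$, let $A_x(\bV)\subset\End(\bV_x)$ be the span of the geometric monodromy group. If $\bV$ is invariant, this is a de Rham representation of $G_K$ by \cite{Pet}.

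\begin{Th}[Theorem \ref{existence}]\label{B}
Let $K$ be arbitrary. If $\bV$ is invariant and $A_x(\bV)$ is $\varphi$-split or potentially crystalline, then $\bV$ has a de Rham model over a finite extension of $K$. When $k$ is finite, it has one over $K$ itself.
\end{Th}

Taken over all local systems at once, the first hypothesis is also necessary.

\begin{Th}[Theorem \ref{equivalence}, Corollaries \ref{counterexample} and \ref{semisimplicity}]\label{C}
For a given $K$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every local system $\bL$ on a curve $X$ with $X(K)\neq\emptyset$, the restriction $\bL|_{X_{\oK}}$ has a de Rham model over a finite extension of $K$.
\item[(b)] For every variety $X$ with $X(K)\ne\emptyset$, every invariant local system on $X_{\oK}$ has a de Rham model over a finite extension of $K$.
\item[(c)] For every variety $X$, every $x\in X(K)$ and every local system $\bL$ on $X$, the representation $A_x(\bL)$ is $\varphi$-split.
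\end{enumerate}
These conditions fail if $k$ is the perfect closure of a finitely generated transcendental extension of an algebraically closed field. If $k$ is finite, they imply that Frobenius acts semi-simply on $H^i(\cY_{\ok},\Qp)$ for every smooth projective scheme $\cY$ over $\mathcal O_K$ and every $i$.
\end{Th}

Thus, in the generality in which Petrov raised it, the problem has a negative answer, and Theorem \ref{A} needs some hypothesis on $k$. We do not decide whether (a)--(c) hold for finite $k$. The consequence stated in Theorem \ref{C} is the unit root part of the semi-simplicity conjecture for crystalline cohomology of liftable varieties, of which we know no proof even for surfaces. Unconditional cases over finite residue fields are listed in Corollary \ref{finite k}.

Petrov also asked a sharper question about extensions \cite[Question 8.3]{Pet}, which we settle for all $K$.

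\begin{Th}[Theorem \ref{extensions}]\label{D}
The following statement holds for all varieties $X$ over $K$ if and only if $k$ has no finite extension of degree divisible by $p$: for de Rham local systems $\bL_1,\bL_2$ on $X$, every extension of $\bL_2$ by $\bL_1$ is isomorphic over $X_{\oK}$, as an extension, to a de Rham extension of $\bL_2$ by $\bL_1$.
\end{Th}

We now sketch the proofs, assuming that $X$ has a rational point and $\bV$ is indecomposable. Let $G$ be the normalizer of $A=A_x(\bV)$ in $GL(\bV_x)$ and $H$ its image in $GL(A)$. A model of $\bV$ is a lift to $G$ of the de Rham homomorphism $G_K\to H$. The kernel of $G\to H$ is the product of the scalars and a unipotent group. For the scalars we argue as Tate, Wintenberger, Conrad and Patrikis do \cite{SeW,Win,Con,Pat}, using \cite{Pet}. For the unipotent group we show that the category of $\varphi$-split representations has cohomological dimension at most one. The analogous fact for crystalline representations is known \cite{EK}.

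The category of all de Rham representations can have non-zero $\mathrm{Ext}^2$, because $\varphi$ and $N$ satisfy a relation; see \cite[Section 2]{DN}. Starting from any representation that is not $\varphi$-split, we use Kummer extensions to produce an obstruction that vanishes in Galois cohomology but not in the de Rham category. We then encode this obstruction in the geometric monodromy of a single local system.

The only inputs from relative $p$-adic Hodge theory are \cite{LZ} and \cite{Pet}. More recent results, such as the criterion of \cite{GW} and the monodromy theorem of \cite{DMY}, concern a given local system on $X$ rather than the choice of a model, and are not used here.

\section{Preliminaries on monodromy algebras and isocrystals}

Write $\pi$ and $\Delta$ for the \'etale fundamental groups of $X$ and $X_{\oK}$. A base point $x\in X(K)$ identifies $\pi$ with $\Delta\rtimes G_K$. Every local system is defined over a finite extension $E$ of $\Qp$, which we enlarge when convenient. Adjectives from $p$-adic Hodge theory, applied to $E$-linear objects, refer to the underlying $\Qp$-linear objects.

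A class of representations is \emph{Tannakian} if it contains $\Qp$ and is closed under direct sums, tensor products, duals and subquotients. For a linear algebraic group $G$ over $E$, a continuous homomorphism to $G(E)$ is said to belong to such a class if its composition with one faithful representation of $G$ does. The same is then true for all representations of $G$.

Let $\bV$ be an invariant local system, given by $\rho:\Delta\to GL(V)$ with $V$ an $E$-vector space. Its \emph{monodromy algebra} $A$ is the $E$-span of $\rho(\Delta)$. For $g\in\pi$ the rule $\rho(\delta)\mapsto\rho(g\delta g^{-1})$ is conjugation by an element of $GL(V\otimes_E\oQp)$, so it extends to an automorphism $\theta(g)$ of $A$. Evaluating on a basis contained in $\rho(\Delta)$ shows that
$$\theta:\pi\to GL(A)$$
is continuous. If $x\in X(K)$, we write $A_x(\bV)$ for $A$ with the resulting action of $G_K$. Letting $\Delta$ act by left multiplication turns it into a local system $\cF_x(\bV)$ on $X$.

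A model of $\bV$ is a continuous extension of $\rho$ to $\pi$. If $\rho_1$ is one model, the others are exactly the twists $g\mapsto c(g)\rho_1(g)$ by continuous cocycles $c:G_K\to\Aut(\bV)$.

We use the following results.

\begin{thm}\label{input}
Let $\bL$ be a local system on $X$.

(i) $\bL$ is de Rham if and only if its stalk at one, equivalently every, closed point is de Rham.

(ii) For $x\in X(K)$ the local system $\cF_x(\bL)$ is de Rham.

(iii) If $\bL\otimes\bL^\vee$ is Hodge--Tate, then $\bL\otimes\chi$ is Hodge--Tate for some character $\chi:G_K\to\oQp^\times$.
\end{thm}

\begin{proof}
Part (i) is \cite[Theorems 1.3 and 1.5]{LZ}. Part (ii) is \cite[Proposition 8.2]{Pet} applied to $\bL^\vee$. It also yields (i) for any perfect $k$, since $\bL$ is a quotient of $\cF_x(\bL)\otimes\bL_x$. Part (iii) is \cite[Lemma 4.2]{Pet}.
\end{proof}

\begin{cor}\label{theta}
For every invariant $\bV$ the representation $\theta$ is de Rham.
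\end{cor}

\begin{proof}
By (i) we may extend $K$ and choose $x\in X(K)$. The local system $\cF_x(\bV)$ has the same monodromy algebra as $\bV$, so $A_x(\bV)$ is de Rham by (ii). This is the stalk of $\theta$ at $x$.
\end{proof}

A de Rham representation $V$ of $G_K$ becomes semistable over a finite Galois extension $K'$ \cite{Ber}. Put $\Gamma=\Gal(K'/K)$, let $k'$ be the residue field of $K'$, and let $K_0'=W(k')[1/p]$. By \cite{CF}, the functor $D(V)=D_{\mathrm{st}}(V|_{G_{K'}})$ is an exact tensor equivalence between representations semistable over $K'$ and weakly admissible filtered $(\varphi,N,\Gamma)$-modules. Here $N\varphi=p\varphi N$, and weak admissibility is stable under extensions. The \emph{isocrystal} of $V$ is the $K'_0$-vector space $D(V)$ with its operator $\varphi$.

\begin{definition}\label{def split}
A de Rham representation $V$ is \emph{$\varphi$-split} if $D(V)\simeq D(V^{\sss})$ as isocrystals.
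\end{definition}

\begin{lm}\label{split}
(i) $V$ is $\varphi$-split if and only if, for every subrepresentation $V'\subset V$, the map $D(V)\to D(V/V')$ has a section as a map of isocrystals. The section can then be chosen $\Gamma$-equivariant. The condition does not depend on $K'$ and is insensitive to finite extensions of $K$.

(ii) The $\varphi$-split representations form a Tannakian class.

(iii) An unramified representation is $\varphi$-split if and only if it is semi-simple.

(iv) All de Rham representations of $G_K$ are $\varphi$-split if and only if $G_k$ has order prime to $p$.
\end{lm}

\begin{proof}
(i) If the sections exist, a Jordan--H\"older filtration of $V$ splits on isocrystals, so $V$ is $\varphi$-split. For the converse we use a standard dimension count. Put $h(W)=\dim_{\Qp}\Hom_\varphi(D(V/V'),D(W))$, which is finite. Left exactness gives
$$h(V)\le h(V')+h(V/V')\le h(V^{\sss})=h(V).$$
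Hence $\Hom_\varphi(D(V/V'),D(V))\to\End_\varphi D(V/V')$ is surjective and the identity lifts. Averaging a section over a finite Galois group makes it equivariant, and also descends it from a larger field to $K'$. Finally, $V^{\sss}$ stays semi-simple on open subgroups of $G_K$.

(ii) Stability under subquotients follows from (i). The rest follows from the definition and Chevalley's theorem that tensor products of semi-simple representations are semi-simple in characteristic zero.

(iii) We may take $K'=K$, and then $V=(D(V)\otimes_{W(k)}W(\ok))^{\varphi=1}$ is determined by its isocrystal.

(iv) Suppose that $G_k$ has order prime to $p$. We claim that $\varphi-1$ is surjective on every isocrystal over $k'$. It is bijective on the parts of non-zero slope. In slope zero, choose a lattice $M$ with $\varphi(M)=M$. The cokernel of $\varphi-1$ on $M/p$ is $H^1(G_{k'},(M/p\otimes_{k'}\ok)^{\varphi=1})=0$, and the claim follows by completeness. Applied to internal Homs, it shows that all extensions of isocrystals split.

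Suppose instead that $p$ divides the order of $G_k$. Then some open subgroup surjects onto $\bZ/p$, and hence onto $\bZ_p$ because $\mathrm{cd}_p(k)\le1$ \cite[II.2.2]{SeG}. This subgroup has a non-trivial unipotent representation. Inducing it gives an unramified representation of $G_K$ that is not semi-simple, and (iii) applies.
\end{proof}

\section{Lifting de Rham representations along unipotent extensions}

In this section and the next, $\cC$ denotes either the class of $\varphi$-split representations or the class of potentially crystalline representations.

\begin{pr}\label{unipotent}
Let $G$ be a linear algebraic group over $E$ and $U\subset G$ a unipotent normal subgroup. Every homomorphism $G_K\to(G/U)(E)$ belonging to $\cC$ lifts to a homomorphism $G_K\to G(E)$ belonging to $\cC$.
\end{pr}

Suppose given a surjection $P\to Q$ of representations and an extension $0\to Q\to T\to\Qp\to0$. A \emph{lift of $T$ to $P$} is an extension $\widetilde T$ of $\Qp$ by $P$ with a morphism $\widetilde T\to T$ that induces the given map on $P$ and the identity on $\Qp$.

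\begin{lm}\label{right exact}
If $P$ and $T$ belong to $\cC$, then $T$ has a lift to $P$ that belongs to $\cC$.
\end{lm}

\begin{proof}
Choose $K'$ suitable for both $P$ and $T$, and a $\Gamma$-invariant $e\in D(T)$ lifting $1$. The elements $\alpha=(\varphi-1)e$ and $\beta=Ne$ lie in $D(Q)^\Gamma$, and the identity $N\varphi e=p\varphi Ne$ reads
\begin{equation}\label{relation}
N\alpha=(p\varphi-1)\beta .
\end{equation}
There is also $y\in(D(Q)\otimes_{K'_0}K')^\Gamma$ with $e+y\in\mathrm{Fil}^0$.

We lift $\alpha,\beta,y$ to $\Gamma$-invariant elements $\tilde\alpha,\tilde\beta,\tilde y$ for $P$ that still satisfy \eqref{relation}. Take any invariant lift $\tilde y$. In the potentially crystalline case $N=0$, and we take $\tilde\beta=0$ and any invariant lift $\tilde\alpha$. In the $\varphi$-split case, Lemma \ref{split}(i) lets us choose $e$ with $\alpha=0$, and it provides a section $j:D(Q)\to D(P)$ commuting with $\varphi$ and $\Gamma$. We then take $\tilde\alpha=0$ and $\tilde\beta=j(\beta)$.

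Put $\widetilde D=D(P)\oplus K_0'\tilde e$, where $\tilde e$ is fixed by $\Gamma$, $\varphi\tilde e=\tilde e+\tilde\alpha$ and $N\tilde e=\tilde\beta$. Extend the filtration of $D(P)$ by adding $\tilde e+\tilde y$ to $\mathrm{Fil}^i$ for $i\le0$. This filtered $(\varphi,N,\Gamma)$-module is an extension of $D(\Qp)$ by $D(P)$, so it equals $D(\widetilde T)$ for some $\widetilde T$. Sending $\tilde e$ to $e$ makes $\widetilde T$ a lift of $T$. In the first case $N=0$ on $\widetilde D$. In the second, $\widetilde D\simeq D(P^{\sss})\oplus D(\Qp)$ as an isocrystal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unipotent}]
By Weil restriction we may assume that $E=\Qp$, and by induction on the derived series that $U$ is a vector group. Let $\Pi$ be the Tannakian group of $\cC$. Homomorphisms from $G_K$ that belong to $\cC$ are the same as algebraic homomorphisms from $\Pi$. The $U$-torsor $G\to G/U$ has a section because $G/U$ is affine. So the obstruction to lifting $\Pi\to G/U$ is a class in the Hochschild cohomology group $H^2(\Pi,U)$ \cite[II, \S3]{DG}.

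This group vanishes. Indeed, $U$ embeds into the injective $\Pi$-module $U\otimes\mathcal O(\Pi)$, and cohomology commutes with filtered unions. Any class in $H^2(\Pi,U)$ therefore dies in $H^2(\Pi,P)$ for some finite-dimensional $P\supset U$, and so comes from $H^1(\Pi,P/U)$. But $H^1(\Pi,P)\to H^1(\Pi,P/U)$ is surjective by Lemma \ref{right exact}.
\end{proof}

\section{Existence of de Rham models}

\begin{thm}\label{existence}
Let $\bV$ be an invariant local system on $X_{\oK}$. Assume one of the following:
\begin{enumerate}
\item[(A)] $G_k$ has order prime to $p$;
\item[(B)] $A_x(\bV)$ belongs to $\cC$ for some $x\in X(K)$;
\item[(C)] every indecomposable summand of $\bV$ has only scalar endomorphisms.
\end{enumerate}
Then $\bV$ has a de Rham model over a finite extension of $K$. If $k$ is algebraically closed or algebraic over $\bF_p$, it has a de Rham model over $K$.
\end{thm}

Keep the notation $\rho,V,A,\theta$ of Section 2. Let $G\subset GL(V)$ be an algebraic subgroup that contains $\rho(\Delta)$ and normalizes $A$, and let $U\subset G$ be a unipotent normal subgroup that centralizes $A$. A \emph{model modulo $U$} is a continuous homomorphism $r:\pi\to(G/U)(E)$ that agrees with $\rho\bmod U$ on $\Delta$ and induces the action $\theta$ on $A$.

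\begin{lm}\label{lift models}
Let $r$ be a de Rham model modulo $U$. Suppose that $G_k$ has order prime to $p$, or that the restriction of $r$ to some $x\in X(K)$ belongs to $\cC$. Then $r$ lifts to a de Rham model $\pi\to G(E)$ of $\bV$.
\end{lm}

\begin{proof}
In the second case, Proposition \ref{unipotent} lifts $r|_{G_K}$ to a homomorphism $s:G_K\to G(E)$ in $\cC$. Since $s(\sigma)$ acts on $A$ by $\theta(\sigma)$, the formula $\delta\sigma\mapsto\rho(\delta)s(\sigma)$ defines a homomorphism on $\Delta\rtimes G_K$. It is de Rham by Theorem \ref{input}(i).

In the first case there may be no rational point, and we descend by averaging. By induction it suffices to lift $r$ to a de Rham model modulo $U'=[U,U]$. Let $K'/K$ be a finite Galois extension with $X(K')\neq\emptyset$, and let $\pi'\subset\pi$ be the fundamental group of $X_{K'}$. By Lemma \ref{split}(iv) and the argument just given, $r|_{\pi'}$ lifts to a de Rham model $r'$ modulo $U'$.

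Choose representatives $g_1,\dots,g_n$ of $\pi/\pi'$ and lifts $u_i\in(G/U')(E)$ of $r(g_i)$. For $g\in\pi$ define $g(i)$ by $gg_i\in g_{g(i)}\pi'$, and put
$$r_i(g)=u_{g(i)}\,r'(g_{g(i)}^{-1}gg_i)\,u_i^{-1}.$$
Each $r_i(g)$ lifts $r(g)$, and $r_i(gh)=r_{h(i)}(g)r_i(h)$. The fibers of $G/U'\to G/U$ are affine spaces under the vector group $U/U'$, and multiplication is an affine map on the product of two fibers. Hence the barycenter $\tilde r(g)$ of $r_1(g),\dots,r_n(g)$ defines a continuous homomorphism $\tilde r$ lifting $r$.

On $\Delta$ every $r_i$ equals $\rho\bmod U'$, because $u_i$ acts on $A$ by $\theta(g_i)$. So $\tilde r$ is a model modulo $U'$. On $\pi'$ every $r_i$ is a homomorphism isomorphic to a Galois conjugate of $r'$, and is thus de Rham. The barycenter is an algebraic homomorphism from the $n$-fold fiber power of $G/U'$ over $G/U$ to $G/U'$. Therefore $\tilde r|_{\pi'}$ is de Rham, and so is $\tilde r$.
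\end{proof}

\begin{lm}\label{twist}
Let $\bW$ be a non-zero $E$-local system on $X$ such that $\bW\otimes_E\bW^\vee$ is de Rham. Then $\bW\otimes\chi$ is de Rham for some character $\chi$ of $G_K$. If moreover $\End_E(\bW_x)$ belongs to $\cC$ for some $x\in X(K)$, then so does $\bW_x\otimes\chi$.
\end{lm}

\begin{proof}
By Theorem \ref{input}(iii) we may twist and assume that $\bW$ is Hodge--Tate. Let $W$ be its stalk at a closed point with residue field $F$. Fontaine's tensor functor $D_{\mathrm{pdR}}$ \cite[\S4.3]{Fon} attaches to a representation with integral Sen weights an $F$-vector space with a nilpotent operator $\nu$, which vanishes exactly when the representation is de Rham. As $\End_E(W)$ is de Rham, $\nu$ commutes with all $F\otimes_{\Qp}E$-linear endomorphisms of $D_{\mathrm{pdR}}(W)$. Being nilpotent, it is zero. So $W$ and $\bW$ are de Rham.

Now let $W=\bW_x$. If $\End_E(W)$ is potentially crystalline, the same argument shows that $N=0$ on $D(W)$. If $\End_E(W)$ is $\varphi$-split, choose an irreducible $\Qp$-subrepresentation $W_1\subset W$. It is $\varphi$-split, and $W$ is a quotient of $\End_E(W)\otimes_{\Qp}W_1$.
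\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $G$ be the full normalizer of $A$ in $GL(V)$ and $H$ its image in $GL(A)$. By invariance, $\theta$ takes values in $H(E)$. The kernel of $G\to H$ is the unit group of $B=\End_\Delta(V)$. Let $J$ be the radical of $B$.

We first reduce to indecomposable $\bV$. Write $\bV=\bigoplus\bV_i^{\oplus m_i}$ with the $\bV_i$ indecomposable and pairwise non-isomorphic. By the Krull--Schmidt theorem, $G_K$ permutes the classes of the $\bV_i$ and preserves the multiplicities. These classes correspond to the simple factors of $(B/J)\otimes_E\oQp$, which $H$ permutes through its group of components. The stabilizer of $\bV_i$ is therefore an open subgroup $G_{K_i}$. The hypotheses pass to $\bV_i$ over $K_i$; in case (B) this is because $A_x(\bV_i)$ is a quotient of $A_x(\bV)$. The pushforward along $X_{K_i}\to X$ of a de Rham model of $\bV_i$ is a de Rham model of the direct sum over the orbit of $\bV_i$. So both assertions reduce to the indecomposable case.

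Now $B=E\oplus J$. Put $U=1+J$ and $G_1=G/U$, so that $G_1$ is a central extension of $H$ by $\Gm$. We construct a model modulo $U$. Choose a continuous set-theoretic section $s:G_K\to\pi$. The map $G_1(E)\to H(E)$ is a submersion, surjective by Hilbert 90, so $\theta\circ s$ lifts to a continuous map $u:G_K\to G_1(E)$. The map $r(\delta s(\sigma))=\rho(\delta)u(\sigma)$ satisfies
$$r(g)r(h)=c(g,h)r(gh)$$
for a continuous $2$-cocycle $c$ of $G_K$ with values in $E^\times$. A model modulo $U$ exists over a finite extension $K'$ exactly when $c|_{G_{K'}}$ is a coboundary.

Such a $K'$ exists. The kernel of $\det:G_1\to\Gm$ maps onto $H$ with finite kernel, so on $E$-points it induces an isomorphism between open subgroups. After a finite extension of $K$ we thus have a rational point for which $\theta|_{G_K}$ lifts to $G_1(E)$. Together with $\rho$, this lift defines a model modulo $U$.

Suppose that $k$ is algebraically closed or algebraic over $\bF_p$. By corestriction, $c^n$ is the coboundary of a continuous function $b:G_K\to E^\times$, where $n=[K':K]$. After enlarging $E$, the function $b$ has a continuous $n$-th root, so $c$ is cohomologous to a cocycle with values in $\mu_n(E)$. Now $H^2(G_K,\mathbb Q/\bZ)=0$. For algebraically closed $k$ this holds because $\mathrm{cd}(G_K)\le1$ \cite[II.3.3]{SeG}. For finite $k$ it is Tate's theorem \cite[Theorem 4]{SeW}. For $k$ algebraic over $\bF_p$ it follows by passing to the limit, since $G_K$ is a closed subgroup of $G_{\Qp}$. Hence $c$ is a coboundary after enlarging $E$ once more, and we may take $K'=K$. For other $k$, replace $K$ by $K'$.

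We now have a model $r$ modulo $U$. Put $W=V/JV$. It is a non-zero representation of $G_1$ on which $\Gm$ acts by scalars, so $A\oplus W$ is a faithful representation of $G_1$. The action on $\End_E(W)$ factors through $H$. By Corollary \ref{theta} and Lemma \ref{twist}, after a twist by a character of $G_K$ the homomorphism $r$ is de Rham, and in case (B) its restriction to $x$ belongs to $\cC$. In case (C) we have $U=1$ and the proof is finished. In cases (A) and (B) we apply Lemma \ref{lift models}.
\end{proof}

\begin{cor}\label{finite k}
Let $K$ be finite over $\Qp$. An invariant local system $\bV$ has a de Rham model over $K$ in each of the following cases.

(i) $\bV$ is semi-simple.

(ii) $\bV$ is a subquotient of $\bM|_{X_{\oK}}$, where $\bM$ is a local system on $X$ whose stalk at some $x\in X(K)$ is potentially crystalline or $\varphi$-split.

(iii) $X(K)\neq\emptyset$ and the monodromy group of $\bV$ is virtually unipotent.
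\end{cor}

\begin{proof}
Part (i) is case (C). In (ii), $A_x(\bV)$ is a quotient of $A_x(\bM)\subset\End(\bM_x)$, so (B) applies.

For (iii), let $(X',x')\to(X,x)$ be the pointed cover given by the identity component of the Zariski closure of $\rho(\Delta)$. Over a finite extension of $K$ all points $x_i$ above $x$ are rational. Restricting matrix coefficients to cosets embeds $A_x(\bV)^\vee$ equivariantly into the direct sum of the rings of functions on the pro-unipotent path torsors from $x'$ to the $x_i$. Crystalline Frobenius is semi-simple on these rings by \cite[Theorem 1.4, case $\ell=p$]{BL}. Over a finite field, an isocrystal with semi-simple Frobenius is semi-simple. So $A_x(\bV)$ is $\varphi$-split.
\end{proof}

\section{Extensions of de Rham local systems}

\begin{thm}\label{extensions}
(i) Suppose that $G_k$ has order prime to $p$. If $\bL$ is an extension of $\bL_2$ by $\bL_1$ on $X$ with $\bL_1,\bL_2$ de Rham, then some de Rham extension of $\bL_2$ by $\bL_1$ is isomorphic to $\bL$ as an extension over $X_{\oK}$.

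(ii) If $p$ divides the order of $G_k$, this fails for $X=\Gm$, even if finite extensions of $K$ are allowed.
\end{thm}

For $q\in K^\times$ let $\Lambda_q$ be the Kummer extension of $\Qp$ by $\Qp(1)$. Recall that $\Lambda_p$ is semistable with $N\ne0$, and that $\Lambda_{1+p}$ is crystalline and is non-split on the inertia group $I_K$. All our negative results come from the following converse to Lemma \ref{right exact}.

\begin{pr}\label{obstruction}
Let $\cT$ be a Tannakian class of de Rham representations that contains $\Lambda_p$, $\Lambda_{1+p}$ and a representation that is not $\varphi$-split. Then $\cT$ contains a surjection $P\to Q$ and an extension $T$ of $\Qp$ by $Q$ with the following properties.

(i) $T$ has a lift $\widetilde T$ to $P$ among continuous representations of $G_K$.

(ii) For all finite extensions $K'/K$ and $E/\Qp$, the extension $T\otimes E$ has no $E$-linear de Rham lift to $P\otimes E$ over $K'$.
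\end{pr}

The next lemma follows from local duality when $k$ is finite. We need it for all perfect $k$.

\begin{lm}\label{H2}
If $W$ is a representation of $G_K$ whose coinvariants $W(-1)_{I_K}$ vanish, then $H^2(G_K,W)=0$.
\end{lm}

\begin{proof}
Choose a stable lattice $W^\circ$ and an integer $a$ such that $p^a$ kills $W^\circ(-1)_{I_K}$. Put $M=W^\circ/p^{a+1}$, and let $K'/K$ be a finite Galois extension trivializing $M$ and $\mu_{p^{a+1}}$. Since $\mathrm{cd}_p(K)\le2$ \cite[II.4.3]{SeG}, corestriction maps the $\Gal(K'/K)$-coinvariants of
$$H^2(G_{K'},M)=\Br(K')[p^{a+1}]\otimes M(-1)$$
onto $H^2(G_K,M)$. As $k'$ is perfect, $\Br(k')$ has no $p$-torsion, so the residue map embeds $\Br(K')[p^{a+1}]$ into $\Hom(G_{k'},\mathbb Q/\bZ)$ \cite[XII, \S3]{SeL}. Inertia therefore acts trivially on this factor, and $p^a$ kills $H^2(G_K,M)$.

The group $H^2(G_K,W^\circ)/p^{a+1}$ embeds into $H^2(G_K,M)$. It follows that $p^aH^2(G_K,W^\circ)$ is $p$-divisible. Continuous cohomology with coefficients in a lattice has no non-zero $p$-divisible subgroup \cite[Proposition 2.1]{Tate}. Thus $H^2(G_K,W^\circ)$ is torsion.
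\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruction}]
By Lemma \ref{split}(i) there are $V'\subset V$ in $\cT$ such that the map of isocrystals $D(V)\to D(V/V')$ has no section. Put $Q=\Hom(V/V',V')$, and let $T\subset\Hom(V/V',V)$ be the preimage of $\Qp\cdot\mathrm{id}\subset\End(V/V')$. Then, however large $K'$ is, $1$ has no $\varphi$-invariant lift to $D(T)$.

Let $m=\dim Q$ and $P_0=Q\otimes\Sym^m\Lambda_p$. The map $\Lambda_p\to\Qp$ gives a surjection $P_0\to Q$. We claim that $D(T)$ does not lift to an extension of $(\varphi,N)$-modules with kernel $D(P_0)$.

The module $D(\Sym^m\Lambda_p)$ has a basis $s_i=N^is_0$, $0\le i\le m$, where $s_0$ lifts $1$ and $\varphi s_i=p^{-i}s_i$. A lift of $D(T)$ would give elements $\sum\alpha_i\otimes s_i$ and $\sum\beta_i\otimes s_i$ satisfying \eqref{relation}, with $\alpha_0=(\varphi-1)e$ for some $e\in D(T)$ lifting $1$. Comparing coefficients of $s_i$ gives
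$$N\alpha_i+\alpha_{i-1}=(p^{1-i}\varphi-1)\beta_i,\qquad 1\le i\le m .$$
Apply $(-N)^{i-1}$ and sum over $i$. Since $N^{i-1}(p^{1-i}\varphi-1)=(\varphi-1)N^{i-1}$ and $N^m=0$ on $D(Q)$, we get
$$\alpha_0=(\varphi-1)\sum_{i=1}^m(-N)^{i-1}\beta_i .$$
So $e$ can be corrected to a $\varphi$-invariant lift of $1$. This contradiction proves the claim.

Next we enlarge $W=\ker(P_0\to Q)$ so that the obstruction in Galois cohomology disappears. Put $R=\Sym^n(\Lambda_{1+p}^\vee)$, a successive extension of $\Qp,\Qp(-1),\dots,\Qp(-n)$ containing $\Qp$ as a subrepresentation. As $\Lambda_{1+p}$ is non-split on $I_K$, the Zariski closure of the image of $I_K$ in $GL(\Lambda_{1+p})$ contains a non-trivial unipotent element. This element acts on $R$ with a single Jordan block. Hence every non-zero $I_K$-quotient of $R$ surjects onto $\Qp(-n)$. Choose $n$ such that $\Qp(-n)$ is not a subquotient of $W^\vee(1)|_{I_K}$. Then $\Hom_{I_K}(R,W^\vee(1))=0$, and Lemma \ref{H2} gives $H^2(G_K,W\otimes R)=0$.

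Let $P$ be the pushout of $P_0$ along $W\to W\otimes R$. It lies in $\cT$ and surjects onto $Q$ with kernel $W\otimes R$. So $H^1(G_K,P)\to H^1(G_K,Q)$ is surjective, which is (i).

In (ii) we may assume that $E=\Qp$, by pulling back along $\Qp\subset E$ and pushing out along a linear retraction $E\to\Qp$. On $D(R)$ we have $N=0$, and $D(\Qp)$ is its part of slope zero. Thus $D(\Qp)\subset D(R)$ has a retraction as a map of $(\varphi,N)$-modules. This induces a morphism of $(\varphi,N)$-modules $D(P)\to D(P_0)$ over $D(Q)$. Pushing out a de Rham lift of $T$ along it would contradict the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extensions}]
(i) Let $V_1\subset V$ be the stalks of $\bL_1\subset\bL$. Let $G\subset GL(V)$ be the group of elements that normalize $A$ and preserve $V_1$, and let $U$ be the kernel of its action on $A\oplus V_1\oplus V/V_1$. The group $U$ is unipotent. The local system $\bL$ defines a model modulo $U$, which is de Rham by Corollary \ref{theta} and the hypothesis. Lemma \ref{lift models} lifts it to the required extension.

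(ii) By Lemma \ref{split}(iv), Proposition \ref{obstruction} applies to the class of all de Rham representations. Let $f:\widetilde T\to T$ be the resulting lift. Define a representation $\bL$ of $\pi_1(\Gm,1)=\widehat\bZ(1)\rtimes G_K$ on the Galois module $\widetilde T\oplus T(1)$ by
$$\gamma(v,w)=(v,\,w+f(v)\otimes\gamma),\qquad\gamma\in\widehat\bZ(1).$$
The subspace $P\oplus T(1)$ defines a local system $\bL_1\subset\bL$, which is de Rham by Theorem \ref{input}(i). The quotient is $\bL_2=\Qp$.

A de Rham extension geometrically isomorphic to $\bL$ would give a new de Rham action of some $G_{K'}$ on $(\widetilde T\oplus T(1))\otimes E$, equal to the old one on $(P\oplus T(1))\otimes E$. Pass to the quotient $\widetilde T\otimes E$. Compatibility with the action of $\widehat\bZ(1)$ says that $f$ is equivariant for the new action on this quotient. We obtain a de Rham lift of $T\otimes E$, which is impossible.
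\end{proof}

\section{De Rham models and Frobenius action on the fundamental group}

In Theorem \ref{extensions}(ii) the Galois actions on $P$ and $T$ were prescribed as part of the data. To prove Theorem \ref{C} we make the geometric monodromy determine them.

\begin{thm}\label{equivalence}
Conditions (a), (b) and (c) of Theorem \ref{C} are equivalent.
\end{thm}

In this section a pointed variety is a variety with a $K$-point. The local systems that we construct, and their monodromy algebras, are $\Qp$-linear. Their models may have coefficients in any $E$.

\begin{lm}\label{curve}
Let $\bL$ be a local system on a pointed variety $(X,x)$. There is a pointed affine curve $C\to X$ such that $\bL$ and $\bL|_C$ have the same geometric monodromy group. If $\bL|_{C_{\oK}}$ has a de Rham model over $K'$, then so does $\bL|_{X_{\oK}}$.
\end{lm}

\begin{proof}
We may assume that $\dim X\geq 1$. The geometric monodromy group is a compact $p$-adic Lie group, so its Frattini subgroup is open \cite[\S10.6]{SeM}. It suffices to keep the corresponding finite cover of $X_{\oK}$ connected over $C_{\oK}$. Intersect an affine neighborhood of $x$ with $\dim X-1$ general quadrics through $x$ defined over $K$. This linear system defines an immersion away from $x$, and its general member is smooth at $x$. So Bertini's theorems \cite[Th\'eor\`eme 6.3]{Jou} give the required curve.

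The local systems $\bL$ and $\bL|_C$ have the same geometric automorphisms, with the same Galois action. Their models are therefore given by the same cocycles, and being de Rham is checked at $x$.
\end{proof}

A \emph{model of a diagram} of local systems is a choice of a model for the geometric restriction of each vertex, such that all arrows remain morphisms. Diagrams need not commute.

\begin{lm}\label{diagram}
If (a) holds, every finite diagram of local systems on a pointed variety $X$ has a de Rham model over a finite extension of $K$.
\end{lm}

\begin{proof}
Let $\bD$ be the direct sum of the vertices. Let $e_0=\mathrm{id}$, and let $e_1,\dots,e_r\in\End(\bD)$ be the projectors onto the vertices together with the arrows. The fundamental group of $X\times\Gm^{r+1}$ is $\widehat\bZ(1)^{r+1}\rtimes\pi$. Make $\bD\oplus\bD(1)$ a representation of it by
$$(\gamma_0,\dots,\gamma_r)(v,w)=\Big(v,\,w+\sum e_i(v)\otimes\gamma_i\Big).$$
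By (a) and Lemma \ref{curve}, its geometric restriction has a de Rham model over some $K'$. The second summand is the space of invariants of $\widehat\bZ(1)^{r+1}$, so it is stable in this model. Restrict to $X_{K'}\times\{1\}$, and write the subobject as $\bD''(1)$ and the quotient as $\bD'$. Both $\bD'$ and $\bD''$ are de Rham models of $\bD|_{X_{\oK}}$. Compatibility with $\widehat\bZ(1)^{r+1}$ says that each $e_i$ is a morphism $\bD'\to\bD''$. For $i=0$ this means that $\bD'=\bD''$. Hence $\bD'$ gives a model of the diagram.
\end{proof}

We will use a universal extension. For a local system $\bM$ on a pointed variety $(X,x)$, let $Z(\bM)$ be the space of continuous cocycles $\Delta\to\bM_x$. It is a finite-dimensional representation of $G_K$, as $\Delta$ is topologically finitely generated. The action $\delta(v,z)=(\delta v+z(\delta),z)$ on the Galois module $\bM_x\oplus Z(\bM)$ defines an extension of local systems on $X$,
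\begin{equation}\label{universal}
0\to\bM\to\bM^+\to Z(\bM)\to0 .
\end{equation}
Its boundary map $Z(\bM)\to H^1(X_{\oK},\bM)$ is the natural surjection.

Let $\cT_K$ be the Tannakian class generated by the monodromy algebras of all local systems on all pointed varieties over $K$. Part (i) of the next lemma is a form of \cite[Proposition 1.8]{PetU}.

\begin{lm}\label{class}
(i) $H^1(X_{\oK},\bM)$ is a subquotient of $A_x(\bM^+)^\vee\otimes\bM_x$.

(ii) The class $\cT_K$ contains $\Lambda_p$ and $\Lambda_{1+p}$.

(iii) For every $W\in\cT_K$ there are a de Rham character $\chi$ and a local system $\bL$ on a pointed affine curve $(C,x)$ such that $W\otimes\chi$ is a subquotient of $A_x(\bL)$.
\end{lm}

\begin{proof}
(i) Send $z\in Z(\bM)$ to the map that takes $a\in A_x(\bM^+)$ to the first component of $a(0,z)$. This is an equivariant embedding of $Z(\bM)$ into $\Hom(A_x(\bM^+),\bM_x)$.

(ii) If $|q|<1$, then $\Lambda_q^\vee$ is the first cohomology of a Tate curve, so it lies in $\cT_K$ by (i). The extension $\Lambda_{1+p}$ is the Baer difference of $\Lambda_{p(1+p)}$ and $\Lambda_p$.

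(iii) Let $\mathcal S$ be the class of subquotients of monodromy algebras. It is closed under tensor products, because the monodromy algebra of $\bL\boxtimes\bL'$ is $A\otimes A'$. The group algebra of the double cover of $\Gm$ is a monodromy algebra isomorphic to the trivial representation $\Qp^2$. As $A\oplus A'$ embeds into $A\otimes A'\otimes\Qp^2$, the class $\mathcal S$ is closed under direct sums.

For $S$ of dimension $d$ we have $S^\vee=\bigwedge^{d-1}S\otimes(\det S)^{-1}$. So the representations $S\otimes\chi^{-1}$ with $S,\chi\in\mathcal S$ and $\dim\chi=1$ form a Tannakian class, which must be $\cT_K$. Lemma \ref{curve} replaces the variety by a curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
Since $A_x(\bV)=A_x(\cF_x(\bV))$, Theorem \ref{existence} shows that (c) implies (b). Clearly (b) implies (a).

Assume that (a) holds and (c) fails. The $E$-span of a monodromy group is a quotient of its $\Qp$-span tensored with $E$, so $\cT_K$ contains a representation that is not $\varphi$-split. By Lemma \ref{class}(ii), Proposition \ref{obstruction} gives maps $P\to\widetilde T\to T$ with $P,T\in\cT_K$. Apply Lemma \ref{class}(iii) to $P\oplus T$. After absorbing a Tate twist into $\chi$, we get a pointed affine curve $(C,x)$, a monodromy algebra $A=A_x(\bL)$, and subrepresentations $P_1,T_1\subset A(-1)$ surjecting onto $P\otimes\chi$ and $T\otimes\chi$.

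Put $\cF=\cF_x(\bL)$, $C^\circ=C\setminus\{x\}$ and $\bM=\cF|_{C^\circ}$. The curve $C^\circ$ has a $K$-point because $K$ is complete and $x$ is a smooth rational point. We use it to form \eqref{universal}. Let $\partial$ be the composition of the boundary map with the residue at $x$:
$$\partial:Z(\bM)\to H^1(C^\circ_{\oK},\bM)\to\cF_x(-1)=A(-1).$$
It is surjective, by the Gysin sequence and the vanishing of $H^2(C_{\oK},\cF)$. View Galois representations as local systems on $C^\circ$, and consider the diagram formed by the arrows
\begin{gather*}
\bM\to\bM^+\to Z(\bM)\xrightarrow{\ \partial\ }A(-1)\leftarrow\Qp(-1),\\
A(-1)\hookleftarrow P_1\twoheadrightarrow P\otimes\chi\to\widetilde T\otimes\chi\to T\otimes\chi\twoheadleftarrow T_1\hookrightarrow A(-1).
\end{gather*}
The three copies of $A(-1)$ are a single vertex, and the arrow from $\Qp(-1)$ is given by $1\in A$. By Lemma \ref{diagram} this diagram has a de Rham model over some $K'$, with coefficients in some $E$. After twisting the whole model by a de Rham character, we may assume that the action on the vertex $\Qp(-1)$ is the original one.

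We claim that the action on $A(-1)\otimes E$ is then also the original one. The new model of $\bM$ extends to a model $\cF'$ of $\cF$ on $C_{K'}$, because the kernel of $\pi_1(C^\circ_{K'})\to\pi_1(C_{K'})$ lies in the geometric fundamental group. As a linear map, $\partial$ depends only on geometric restrictions. By naturality it is therefore equivariant from the new model of $Z(\bM)$ to $\cF'_x(-1)$. It is also a surjective arrow of the diagram, so the new model of the vertex $A(-1)$ equals $\cF'_x(-1)$. Our normalization now says that $1\in A\otimes E=\cF'_x$ is fixed by $G_{K'}$. Thus, for $\sigma\in G_{K'}$ and $\delta\in\pi_1(C_{\oK},x)$, we have in $\cF'_x$
$$\sigma(\delta\cdot1)=(\sigma\delta\sigma^{-1})\cdot1 .$$
The elements $\delta\cdot 1$ span $A$, and the claim follows.

The second row of the diagram now forces the original actions on $P_1$ and $T_1$, and hence on $P\otimes\chi$ and $T\otimes\chi$. The new model of $\widetilde T\otimes\chi$, twisted by $\chi^{-1}$, is then a de Rham lift of $T\otimes E$ to $P\otimes E$. This contradicts Proposition \ref{obstruction}(ii).
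\end{proof}

\begin{cor}\label{counterexample}
Let $k$ be the perfect closure of a finitely generated transcendental extension of an algebraically closed field $k_0$. Then there is a local system on a curve over $K$ whose geometric restriction has no de Rham model over any finite extension of $K$.
\end{cor}

\begin{proof}
By Theorem \ref{equivalence} and Lemma \ref{class}(i), it suffices to find a pointed curve $X$ for which $H^1(X_{\oK},\Qp(1))$ is not $\varphi$-split. Let $\cE$ be an elliptic curve over $W(k_0)$ in Weierstrass form, with ordinary reduction. Choose $t\in\mathcal O_K$ whose reduction is transcendental over $k_0$, and a point $y\in\cE(K')$ with abscissa $t$, where $[K':K]\le2$. The curve $X=\cE_K\setminus\{0,y,-y\}$ is defined over $K$ and has a $K$-point.

Over $K'$, the representation $H^1(X_{\oK},\Qp(1))$ contains the Kummer extension of $\Qp$ by $V_p\cE$ attached to $y$. Push it out along the reduction map $V_p\cE\to V_p(\cE(k_0))\simeq\Qp$. The resulting quotient is the unramified extension of $\Qp$ by $\Qp$ given by the homomorphism
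$$G_{k'}\to G_{k_0(\cE)}\to T_p(\cE(k_0))\simeq\bZ_p .$$
The first arrow comes from the reduction of $y$, which maps to the generic point of $\cE_{k_0}$. It has open image by finite generation. The second arrow is surjective, since the \'etale covers given by the iterates of Verschiebung are connected. So the extension is non-split, and it is not $\varphi$-split by Lemma \ref{split}(iii).
\end{proof}

\begin{cor}\label{semisimplicity}
Suppose that (a) holds. Then $H^i(Y_{\oK},\Qp)$ is $\varphi$-split for every smooth projective $K$-scheme $Y$. For every smooth projective $\mathcal O_K$-scheme $\cY$, the representation $H^i(\cY_{\ok},\Qp)$ of $G_k$ is semi-simple.
\end{cor}

\begin{proof}
As in \cite{PetU}, we fiber over a curve and use induction on the dimension. Let $Y$ have pure dimension $n$. For $n=0$ the representation has finite image. For $n>0$, weak Lefschetz and Poincar\'e duality deal with $i\ne n$, and hard Lefschetz reduces us to the primitive part $V$ of $H^n(Y_{\oK},\Qp)$.

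Let $f:\widetilde Y\to\mathbb P^1_K$ be a general pencil of hyperplane sections, smooth over a non-empty affine open $C$. Primitive classes vanish on the smooth fibers, so restriction gives a map $V\to H^1(C_{\oK},R^{n-1}f_*\Qp)$. Its target is $\varphi$-split by (c), Lemma \ref{class}(i) and induction. Its kernel $V_0$ is a subquotient of $H^{n-2}(S_{\oK},\Qp)(-1)$, where $S$ is a resolution of the divisor $\widetilde Y\setminus f^{-1}(C)$ \cite[Corollaire 8.2.8]{Del}. So $V_0$ is $\varphi$-split by induction. Under comparison with Betti cohomology, $V_0$ comes from a Hodge substructure of the primitive cohomology. The cup product is therefore non-degenerate on it, and $V=V_0\oplus V_0^\perp$ is $\varphi$-split.

Finally, $H^i(\cY_{\ok},\Qp)=H^i_{\mathrm{cris}}(\cY_{\ok}/W(\ok))[1/p]^{\varphi=1}$ by \cite[II.5]{Ill}. By the crystalline comparison theorem, this is an unramified subrepresentation of $H^i(\cY_{\oK},\Qp)$. It is semi-simple by Lemma \ref{split}(ii) and (iii).
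\end{proof}

\end{document}
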